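\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tw}{\mathrm{tw}}

\title{Tight Bounds for Cluster Aggregation,\\ and the Minors that Obstruct It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the cluster aggregation problem we are given a weighted graph, a partition into $\kappa$ clusters of strong diameter at most $\Delta$, and a set of portals. Whole clusters must be assigned to portals. An assignment has distortion $\beta$ if every vertex can reach its portal, using only vertices assigned to that portal, along a path at most $\beta\Delta$ longer than its distance to the nearest portal.
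Busch et al.\ [FOCS12, FOCS23] proved that distortion $O(\log\kappa)$ is always possible, and that a constant is possible for trees and for graphs of bounded pathwidth. No super-constant lower bound was known.

We show that the optimal distortion is $\Theta(\log\kappa)$, already for outerplanar graphs with two portals. We then find all the minor-closed families that admit constant distortion: they are exactly those that omit some graph whose cycles are all triangles. More precisely, the worst-case distortion of every graph is polynomially tied to the height of the largest binary tree of triangles it contains as a minor. Finally, it is NP-hard to distinguish distortion $0$ from distortion $\Omega(\log n)$.
\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}
Hierarchies of graph partitions are often built from the bottom up, by merging the clusters of one scale into those of the next. This is delicate when distances have to be measured inside the clusters, since giving a cluster to one center may cut the shortest paths leading to another. In this paper we determine how much must be lost in one such merging step.

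The step was isolated by Busch, Dutta, Radhakrishnan, Rajaraman, and Srinivasagopalan \cite{BDRRS12}, under the name \emph{cluster aggregation}. We use the formulation of Busch, Chen, Filtser, Hathcock, Hershkowitz, and Rajaraman \cite{BCFHHR23}.

\begin{definition}[Cluster Aggregation]\label{def:CA}
An \emph{instance} consists of a weighted graph $G=(V,E,w)$, a partition $\cC$ of $V$ into clusters of strong diameter at most $\Delta>0$, and a set $P\subseteq V$ of \emph{portals} meeting every connected component.
A \emph{solution} is a map $f:V\to P$ that is constant on each cluster. The \emph{detour} of a vertex $v$ is
\[
d_{G[f^{-1}(f(v))]}(v,f(v))-d_G(v,P)~,
\]
which is infinite if $f^{-1}(f(v))$ contains no path from $v$ to $f(v)$. The \emph{distortion} of $f$ is the maximum detour divided by $\Delta$.
\end{definition}

Throughout, $n=|V|$ and $\kappa=|\cC|$. For a graph $G$, let $\beta(G)$ be the supremum of the optimal distortion over all choices of weights, clusters and portals on $G$.
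It is known that distortion $O(\log\kappa)$ can always be achieved \cite{BCFHHR23}, while the only lower bound given there is $1$. So the basic question is whether some constant always suffices, and if not, for which graph families it does. Our first theorem shows that the logarithm is necessary.

\begin{theorem}[Tight Lower Bound]\label{thm:outer}
For every $h\ge1$ there is an instance on an outerplanar graph with $n=2^{h+1}$ vertices, $\kappa=2^h+1$ clusters and two portals, in which every solution has distortion at least $h/2$.
\end{theorem}

Trees, on the other hand, admit distortion $4$ \cite{BCFHHR23}. To locate the boundary between these two behaviors, call a graph a \emph{triangular cactus} if it has no cycle of length greater than $3$.
Let $Y_k$ be the complete binary tree of height $k$ with an additional edge between every two siblings. Thus $Y_0$ is a vertex, $Y_1$ is a triangle, and every $Y_k$ is a triangular cactus. Let $c(G)$ be the largest $k$ such that $Y_k$ is a minor of $G$. Our main structural result is that this parameter governs the distortion on every graph.

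\begin{theorem}[Trees of Triangles Govern Distortion]\label{thm:main}
For every graph $G$, with $c=c(G)$,
\[
\frac{\sqrt c-2}{3}~\le~\beta(G)~\le~O\big((c+1)\cdot\log(\tw(G)+2)\big)~\le~O\big((c+1)^2\big)~.
\]
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Let $\cF$ be a minor-closed family of graphs. Then $\sup_{G\in\cF}\beta(G)<\infty$ if and only if some triangular cactus does not belong to $\cF$.
\end{corollary}

One may still hope to compute a good solution whenever the given instance has one. This too is impossible, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}[Hardness]\label{thm:hard}
It is NP-hard to distinguish instances that have a solution of distortion $0$ from instances in which every solution has distortion at least $\frac15\log n$. This holds even with two portals.
\end{theorem}

\subsection{Previous results}
\paragraph{General graphs.}
Distortion $O(\log^2\kappa)$ was obtained in \cite{BDRRS12}, where improving it was posed as an open question. The bound was reduced to $O(\log\kappa)$, by a randomized polynomial time algorithm, in \cite{BCFHHR23}. The latter paper uses cluster aggregation to construct hierarchies of strong sparse partitions, and from them the first universal Steiner trees with poly-logarithmic stretch in general graphs. The ratio between consecutive scales of these hierarchies is linear in the distortion, and so is the resulting stretch.

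\paragraph{Restricted families.}
The same paper proves distortion $4$ for trees and $8(\rho+1)$ for graphs of pathwidth $\rho$. For doubling dimension $d$ it proves distortion $O(d^2\log d)$, under additional assumptions on the instance. To our knowledge, nothing better than the general bound was known for planar graphs, for treewidth $2$, or even for cacti.

\subsection{Our Contribution}
Our results are summarized in Table~\ref{tab:results}.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Family} & \textbf{Upper bound \cite{BCFHHR23}} & \textbf{This paper} & \textbf{Ref.}\\ \hline\hline
General graphs & $O(\log\kappa)$ & $\Omega(\log\kappa)$ & Theorem~\ref{thm:outer}\\ \hline
Outerplanar, planar, treewidth $2$ & $O(\log n)$ & $\Omega(\log n)$ & Theorem~\ref{thm:outer}\\ \hline
Pathwidth $\rho$ & $O(\rho)$ & $\Omega(\rho)$ & Corollary~\ref{cor:families}\\ \hline
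Constant doubling dimension & $O(\log n)$ & $\Omega(\log n)$ & Corollary~\ref{cor:families}\\ \hline
Cacti & $O(\log n)$ & $\Omega(\log n/\log\log n)$ & Theorem~\ref{thm:cactus}\\ \hline
$Y_k$-minor free & $O(\log n)$ & $O(k^2)$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{\small\it Worst-case distortion of cluster aggregation over arbitrary instances. The first four rows are tight. The previous lower bound in all rows was $1$.}\label{tab:results}
\end{table}

\begin{description}
\item[General and Planar Graphs:] The optimal distortion is $\Theta(\log n)$ in every family that contains the outerplanar graphs. The lower bound persists for unweighted graphs.
\item[Pathwidth:] The linear dependence on the pathwidth in \cite{BCFHHR23} is optimal.
\item[Doubling Dimension:] Without additional assumptions on the instance, the distortion is not bounded by any function of the doubling dimension.
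\item[Cactus Graphs:] The constant bound for trees breaks down as soon as triangles are allowed as blocks.
\item[Minor-Closed Families:] Corollary~\ref{cor:dichotomy} explains both constant bounds known for such families. Forests omit a triangle, and graphs of bounded pathwidth omit a tree. It also gives constant distortion to every other minor-closed family that omits a triangular cactus.
\end{description}
The upper bound in Theorem~\ref{thm:main} is an existence statement, and we make no claim about running time.

\subsection{Technical Ideas}
\paragraph{Lower bounds.}
Think of the portals as colors. Take two vertices of different colors, and place between them a cluster consisting of one edge. Whichever color this cluster receives, one of its two vertices has to cross the cluster to reach its portal, and that vertex again has a neighbor of the opposite color. Since we do not know which vertex it will be, we repeat the construction on both sides. After $h$ rounds we obtain the middle-thirds construction of the Cantor set, and one of the colors has been forced to make $h/2$ crossings.
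In a cactus the two colors cannot face each other repeatedly. There we bring in a new color for each round, and keep it at bay with a long chain of triangles.

\paragraph{Upper bound.}
We fix a shortest path forest, and count how often a vertex has to jump from one forest path to another inside a cluster. The graph is colored in rounds, whose jump counts add up. We show that a constant number of jumps suffices to color either some path between two given vertices, or an arbitrarily large set of cut vertices arranged as a tree.

We then induct on a rank, which increases whenever three disjoint subgraphs of the same rank are pairwise adjacent. If a graph has rank $j$, its subgraphs of rank $j$ can branch only at cut vertices, and we color those first. In each remaining component, disjoint subgraphs of rank $j$ are linearly ordered. Coloring one path along the order destroys all but a few of them, and a small separator takes care of the rest.

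\subsection{Related Work}
Chen, Hathcock, Hershkowitz, and Ravi \cite{CHHR25} study \emph{Steiner path aggregation}, where paths from $k$ terminals must be combined into one arborescence with few switches between paths. They show that the answer is $\Theta(\log k)$. In an arborescence, two paths that meet must merge. In cluster aggregation, any number of paths can pass through a cluster at no cost if they lead to the same portal. This is why trees have constant distortion, and why a different lower bound is needed here.

Our induction follows a scheme from structural graph theory: hit all the connected subgraphs that contain a smaller obstruction, and recurse on what remains. See \cite{DHH24,HLMR25}. One of our building blocks, Lemma~\ref{lem:few}, is the random expansion argument of \cite{BCFHHR23}, run on a subset of the vertices.

\section{Preliminaries}
Logarithms are in base $2$.

\paragraph{Graphs.}
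Graphs are finite and undirected, with non-negative edge weights. The \emph{strong diameter} of $A\subseteq V$ is the diameter of the induced graph $G[A]$. A set $A$ is \emph{connected} if it is nonempty and $G[A]$ is connected. Two sets \emph{touch} if they intersect or are joined by an edge. Three connected sets form a \emph{triangle} if they are pairwise disjoint and pairwise touch. A \emph{model} of a graph $H$ in $G$ consists of disjoint connected \emph{branch sets}, one for each vertex of $H$, such that adjacent vertices have touching branch sets. If one exists, $H$ is a \emph{minor} of $G$. We write $\tw(G)$ for the treewidth.

Given a solution $f$, we call $f(v)$ the \emph{color} of $v$. A \emph{witness} for $v$ is a shortest monochromatic path from $v$ to $f(v)$.

\paragraph{Heights.}
Suppose that the weights are positive. A \emph{height function} is a map $\eta:V\to\mathbb{R}_{\ge0}$ that vanishes on $P$, satisfies $|\eta(x)-\eta(y)|\le w(xy)$ on every edge, and such that every $x\notin P$ has a neighbor $y$ with $\eta(y)=\eta(x)-w(xy)$. These conditions force $\eta=d_G(\cdot,P)$. The \emph{slack} of a move from $x$ to a neighbor $y$ is $w(xy)+\eta(y)-\eta(x)\ge0$. By telescoping, the detour of a vertex is the total slack along its witness.

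\paragraph{Tools from graph minors.}
\begin{fact}[\cite{WL10}]\label{fact:rooted}
Let $x_1,x_2,x_3$ be distinct vertices of $G$. Either there is a triangle $B_1,B_2,B_3$ with $x_i\in B_i$, or there is a vertex $v$ (possibly one of the three) such that no component of $G-v$ contains two of them.
\end{fact}

\begin{fact}[\cite{CC16,RST94}]\label{fact:grid}
A graph that excludes some $m$-vertex planar graph as a minor has treewidth $m^{O(1)}$.
\end{fact}

\begin{fact}[see \cite{RS86}]\label{fact:helly}
Let $\cA$ be a nonempty family of connected sets in a graph of treewidth at most $\tau$.
\begin{enumerate}
\item There are $R_0\in\cA$ and a set $Z$ of at most $\tau+1$ vertices, such that every member of $\cA$ that meets $R_0$ also meets $Z$.
\item If $\cA$ has no $q+1$ pairwise disjoint members, then some set of at most $q(\tau+1)$ vertices meets all its members.
\end{enumerate}
\end{fact}
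\begin{proof}
Root a tree decomposition of width at most $\tau$. The bags meeting a connected set form a subtree. Let $R_0$ be a member whose subtree has the deepest top bag, and let $Z$ be that bag. This gives the first item. The second follows by applying induction to the members avoiding $Z$, all of which are disjoint from $R_0$.
\end{proof}

\subsection{Distortion is monotone under minors}
\begin{lemma}\label{lem:monotone}
If $H$ is a minor of $G$, then $\beta(H)\le\beta(G)$.
\end{lemma}
\begin{proof}
Fix an instance on $H$, a model of $H$ in $G$, and a number $b\ge0$. Give weight $0$ to the edges inside branch sets. For each edge of $H$, give its weight to one corresponding edge of $G$. Give all other edges a weight $M>b\Delta+\max_y d_H(y,P)$. Each cluster of $H$ becomes the union of its branch sets, and each portal of $H$ is represented by one vertex of its branch set. Every vertex outside the model is a portal and a singleton cluster.

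Strong diameters are still at most $\Delta$, and vertices of the model keep their distances to the portals. In a solution of distortion at most $b$ for this instance, the witnesses of the vertices of the model use no edge of weight $M$. They therefore project to monochromatic walks in $H$ of the same length, which gives a solution of distortion at most $b$ on $H$.
\end{proof}

\section{Outerplanar Graphs}\label{sec:outer}
In this section we prove Theorem~\ref{thm:outer}, together with the following variants.

\begin{corollary}\label{cor:families}
There are instances with two portals that require:
\begin{enumerate}
\item distortion $\Omega(\log n)$, on unweighted outerplanar graphs;
\item distortion $\Omega(\rho)$, on graphs of pathwidth at most $\rho$;
\item distortion $\Omega(\log n)$, on outerplanar graphs of doubling dimension $O(1)$.
\end{enumerate}
\end{corollary}

\subsection{The Cantor Graph}
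The vertices of the \emph{Cantor graph} $G_h$ are points of $[0,1]$. At stage $0$ we have the vertices $0,1$ and the interval $[0,1]$. At stage $j=1,\dots,h$, for each interval $[a,b]$ of stage $j-1$ we add its trisection points $a'<b'$ as new vertices. We also add the two \emph{links} $aa'$ and $b'b$, and the \emph{rung} $a'b'$. The intervals of stage $j$ are the resulting intervals $[a,a']$ and $[b',b]$.

The graph has $2^{h+1}$ vertices. Any two edges span intervals that are nested or have disjoint interiors, so $G_h$ is outerplanar. Note that if $[a,b]$ is an interval of some stage, then every neighbor of a vertex in $(a,b)$ lies in $[a,b]$. Note also that every vertex other than $0,1$ has exactly one link to an older vertex.

\begin{lemma}\label{lem:cantor}
Color the vertices of $G_h$ red and blue, so that $0$ is red, $1$ is blue, and every rung is monochromatic. Then there is a vertex $v$ such that every monochromatic path from $v$ to $\{0,1\}$ contains at least $h/2$ rungs.
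\end{lemma}
\begin{proof}
We choose an interval $[a_j,b_j]$ of each stage $j$, with $a_j$ red and $b_j$ blue. Start with $[0,1]$. Let $[a,b]=[a_{j-1},b_{j-1}]$ have trisection points $a',b'$. If their rung is red, choose $[b',b]$ and call $j$ a red stage. Otherwise choose $[a,a']$ and call $j$ a blue stage.

We claim that every red path from $a_j$ to $0$ contains the chosen rung of each red stage $i\le j$. If $j$ is blue then $a_j=a_{j-1}$, and we are done by induction. If $j$ is red then $a_j=b'$. The only edge leaving $[b',b)$ that does not end at the blue vertex $b$ is the rung $b'a'$, so the path uses it. After that the path has to leave $(a,b)$, and it can do so only through $a=a_{j-1}$. The induction hypothesis applies to the rest of the path.

Symmetrically, every blue path from $b_h$ to $1$ contains a rung for each blue stage. At least $h/2$ stages have the same color, so one of $a_h,b_h$ is as required.
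\end{proof}

\subsection{Lower Bound for Outerplanar Graphs: Proof of Theorem~\ref{thm:outer}}
The portals are $0$ and $1$, and each is a singleton cluster. Every rung is a cluster and has weight $1$, so $\Delta=1$ and $\kappa=2^h+1$. Set $\eta(0)=\eta(1)=0$, and $\eta(v)=h+j$ for a vertex $v$ created at stage $j\ge1$. The weight of a link is the difference between the heights of its endpoints. Then $\eta$ is a height function, and each rung has slack $1$ in both directions.

Consider any solution. If one portal is assigned to the other, then its detour is at least $d_G(0,1)>2h$. Otherwise the two portals have different colors, and Lemma~\ref{lem:cantor} gives a vertex whose witness contains at least $h/2$ rungs. The detour of this vertex is at least $h/2$.\qed

\subsection{Other Families: Proof of Corollary~\ref{cor:families}}
\paragraph{Unweighted graphs.}
The weights above are positive integers, and are at most $2h$. Subdivide each link into unit edges, and make the new vertices singleton clusters. The graph is still outerplanar and has $O(h2^h)$ vertices. Every solution restricts to a solution of the original instance with no larger distortion.

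\paragraph{Pathwidth.}
For each interval $I$ of stage $h$, form a bag from $0$, $1$, and the trisection points of the $h$ earlier intervals containing $I$. Ordered from left to right, these bags form a path decomposition of $G_h$ of width $2h+1$.

\paragraph{Doubling dimension.}
We change the weights of the links. Links incident to a portal get weight $h$. Every other link is \emph{light}, and gets weight $4^{-j}$ if it was created at stage $j$. Then $d_G(0,1)\ge2h$ and $d_G(v,P)\le h+\frac13$ for all $v$. A path from a non-portal to a portal that contains $r$ rungs has length at least $h+r$. As before, the distortion is at least $\frac h2-\frac13$.

The light links form $2h$ trees, rooted at the neighbors of the portals, and every vertex of a tree is within distance $\frac13$ of its root. The trees occupy disjoint intervals of the line. Consecutive trees are joined by a rung, and no other edge joins two trees.
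Consider a ball of radius $r$. If $r\ge1$, then apart from the portals it meets only $O(r)$ consecutive trees. A ball of radius $r/2$ around a root covers $\max\{1,\Omega(r)\}$ consecutive trees, so $O(1)$ such balls suffice.
If $r<1$, let $j$ be minimal with $4^{-j}\le r$. The ball is contained in a subtree all of whose links have stage at least $j$. A vertex gains at most one child per stage, so all of this subtree lies within distance $\sum_{i\ge j+2}4^{-i}\le r/2$ of at most four vertices.\qed

\section{Hardness of Approximation: Proof of Theorem~\ref{thm:hard}}
We reduce from hypergraph $2$-colorability, which is NP-complete \cite{Lov73}. The input is a family of nonempty subsets of a ground set, and the question is whether the elements can be colored $0$ and $1$ with no set monochromatic. Let $N$ be the number of elements plus the number of sets. We may assume that $N\ge128$. Put $h=\lceil\log N\rceil$. The graph consists of:
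\begin{itemize}
\item two portals $p_0,p_1$ of height $0$;
\item for each element $i$, a vertex $y_i$ of height $h$, adjacent to both portals;
\item for each set $e$ and each $t\in\{0,1\}$, a vertex $z_{e,t}$ of height $2h$, adjacent to $y_i$ for all $i\in e$;
\item for each such pair $(e,t)$, a copy of $G_h$ whose vertices $0,1$ are identified with $p_t,z_{e,t}$. Its vertices of stage $j\ge1$ have height $3h+j$.
\end{itemize}
Rungs have weight $1$ and are clusters. All other clusters are singletons, and every other edge is weighted by the difference between the heights of its endpoints. So $\Delta=1$, and the heights form a height function. We have $n\le10N^2$, and hence $h/2\ge\frac15\log n$.

Suppose that the hypergraph has a proper coloring $\chi$. Assign $y_i$ to $p_{\chi(i)}$, and assign the whole copy of $G_h$ belonging to $(e,t)$ to $p_t$. Every non-portal has a lower neighbor of its own color, reached with slack $0$. For $z_{e,t}$ this is because $e$ contains an element of color $t$. The distortion is therefore $0$.

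Conversely, suppose that some solution has distortion less than $h/2$. A move from a vertex of height at most $2h$ to a higher neighbor has slack at least $2h$, so no witness makes such a move. Hence each portal is assigned to itself, and $z_{e,t}$ has the same color as $y_i$ for some $i\in e$. If all the vertices $y_i$ with $i\in e$ were assigned to $p_{1-t}$, then $p_t$ and $z_{e,t}$ would have different colors. By Lemma~\ref{lem:cantor}, some witness would then contain at least $h/2$ rungs, each of slack $1$. This is impossible, so the colors of the vertices $y_i$ form a proper coloring of the hypergraph.\qed

\section{Cactus Graphs}
This section provides the lower bound of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:cactus}
For every $k\ge1$, the graph $Y_{k(k+1)}$ has a subgraph $H_k$ with $2^{O(k\log(k+1))}$ vertices and $\beta(H_k)\ge k/3$. In particular, some $n$-vertex triangular cacti require distortion $\Omega(\log n/\log\log n)$.
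\end{theorem}
\begin{proof}
A \emph{chain} has vertices $u_0,\dots,u_{k-1}$ and $v_0,\dots,v_{k-1}$, and a portal $q$. To \emph{hang} a chain from a vertex $x$ of height $\eta(x)$, set
\[
\eta(u_i)=\eta(x)+1+i~,\qquad \eta(v_i)=\eta(u_i)+2~,\qquad \eta(q)=0~,
\]
and add the following edges:
\begin{itemize}
\item $xu_0$, and $u_iu_{i+1}$ and $v_iu_{i+1}$ for $i<k-1$, all of weight $1$;
\item the \emph{rungs} $u_iv_i$, of weight $3$;
\item $v_{k-1}q$, of weight $\eta(v_{k-1})$.
\end{itemize}
To build $H_k$, start with a portal $p$ of height $0$ and hang from it one chain, of generation $1$. Then, for $g=1,\dots,k-1$, hang a chain of generation $g+1$ from each vertex $v_i$ of each chain of generation $g$. The clusters are the rungs and the individual portals, so $\Delta=3$. The map $\eta$ is a height function, and crossing a rung from $v_i$ to $u_i$ has slack $1$.

There are at most $k^k$ chains. To find $H_k$ in $Y_{k(k+1)}$, place $p$ at the root. In each chain, let $u_0$ be a child of $x$, let $v_i,u_{i+1}$ be the two children of $u_i$ for $i<k-1$, and let $v_{k-1},q$ be the two children of $u_{k-1}$. Each generation uses $k+1$ levels.

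Suppose that some solution has all detours less than $k$. Consider a chain hanging from $x$. Each portal in this chain, or in a chain below it, has a single incident edge, of weight at least $\eta(u_0)+k+1$. So $u_0$ is not assigned to any of these portals. Its witness must then pass through $x$, and $u_0$ has the color of $x$. The same bound on the weights shows that $p$ is assigned to itself.

Now suppose that a chain hangs from a vertex of color $p$. Let $i$ be the largest index such that $u_0,\dots,u_i$ all have color $p$. Then $v_i$ has color $p$ as well. Every monochromatic path from $v_i$ to $p$ begins with the rung $v_iu_i$. Indeed, $u_{i+1}$ (if it exists) has a different color, and every other neighbor of $v_i$ is separated from $p$ by $v_i$.
Continue with the chain hanging from $v_i$. In this way we choose one vertex in each of the $k$ generations, each separating the next one from $p$. The witness of the last one crosses $k$ rungs with slack $1$ each, a contradiction. Hence the distortion is at least $k/\Delta=k/3$.
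\end{proof}

\section{From Excluded Cacti to Low Distortion: Proof of Theorem~\ref{thm:main}}
The lower bound is now immediate. It is trivial for $c\le4$. Otherwise $k=\lfloor\sqrt c\rfloor-1$ satisfies $k(k+1)\le c$, and Lemma~\ref{lem:monotone} and Theorem~\ref{thm:cactus} give $\beta(G)\ge k/3\ge(\sqrt c-2)/3$. We turn to the upper bound.

\subsection{Partial Aggregations}
We first dispose of the weights. A \emph{forest instance} consists of a graph $G$, a spanning forest of $G$ with one root in each tree, and a partition of $V(G)$ into connected clusters. Let $\pi(v)$ be the forest path from $v$ to its root. A \emph{route} is a sequence of vertices in which each move is either a \emph{step} to the parent, or a \emph{jump} to another vertex of the same cluster.

\begin{definition}[Partial Aggregation]
A \emph{partial aggregation of depth $b$} is a union $S$ of clusters, with a root assigned to each of these clusters as its color, such that the following holds. Every $v\in S$ has a route to its color that has at most $b$ jumps and visits only vertices of $S$ of that color. A set \emph{can be colored with depth $b$} if it is contained in such an $S$.
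\end{definition}

\begin{observation}\label{obs:jumps}
Given an instance of cluster aggregation, take a shortest path forest rooted at $P$. If $V$ can be colored with depth $b$, then there is a solution of distortion at most $2b$.
\end{observation}
\begin{proof}
A step decreases $d_G(\cdot,P)$ by exactly its length. A jump can be replaced by a path of length at most $\Delta$ inside its cluster, and it increases $d_G(\cdot,P)$ by at most $\Delta$.
\end{proof}

The \emph{residual instance} of a partial aggregation $S$ is obtained by deleting $S$. Vertices whose parent lies in $S$ become roots. Each connected component of the residual instance is itself a forest instance.

\begin{observation}\label{obs:compose}
Let $S$ be a partial aggregation of depth $a$. In each component of its residual instance, take a partial aggregation of depth $b$. Then the union of $S$ and all these sets is a partial aggregation of depth $a+b$.
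\end{observation}
\begin{proof}
Vertices assigned to an original root keep their color. Vertices assigned to a new root $r$ receive the color of the parent of $r$. Their routes continue from $r$ to its parent, and then follow the route of the parent.
\end{proof}

Suppose that the forest paths of all the vertices in a nonempty set $A$ end at the same root. Let $\Gamma(A)$ be the union of the clusters meeting these paths, and write $\Gamma(v)$ for $\Gamma(\{v\})$. The set $\Gamma(A)$ is connected. It is a partial aggregation of depth $1$: jump to one of the paths and follow it. Any union of pairwise disjoint sets of this form also has depth $1$. We write $\Gamma'$ for the same operation in a residual instance.

\subsection{Three Building Blocks}
The first lemma is proved by the random expansions of \cite{BCFHHR23}. We include the argument because we need a bound in terms of $|Z|$ rather than $\kappa$.

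\begin{lemma}[Few Vertices]\label{lem:few}
Every nonempty set $Z$ can be colored with depth $4\lceil\log|Z|\rceil+8$.
\end{lemma}
\begin{proof}
We grow a partial aggregation $S$, initially empty. Its colors will be among the at most $|Z|$ roots of the paths $\pi(z)$, $z\in Z$. A vertex $z\in Z\setminus S$ \emph{points} to $p$ if the first vertex of $\pi(z)$ in $S$ has color $p$, or if $\pi(z)$ avoids $S$ and ends at $p$.
To \emph{expand} $p$, take all $z$ pointing to $p$, and give color $p$ to every cluster meeting the initial uncolored part of $\pi(z)$. This colors all these $z$, and increases the depth of color $p$ by at most one. Any other vertex of $Z$ whose pointer changes now points to $p$.

In a \emph{pass} we go over the roots in turn. For each root $p$ we toss a fair coin until the first tail, expanding $p$ after every head. If $z$ is still uncolored at the end of a pass, then some coin was tossed for the root to which $z$ was pointing at the time. Indeed, either its pointer was unchanged until the turn of that root, or it changed during an expansion, which is followed by another toss. The first such toss colors $z$ with probability $\frac12$.

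Perform $L=\lceil\log|Z|\rceil+2$ passes. Each $z$ remains uncolored with probability at most $2^{-L}$. The number $H$ of expansions of a fixed root satisfies $\mathbb{E}[(3/2)^H]=2^L$, so $\Pr[H\ge4L]\le(32/81)^L\le2^{-L}$. With probability at least $1-2|Z|2^{-L}\ge\frac12$, all of $Z$ is colored and the depth is at most $4L$.
\end{proof}

\begin{lemma}[One Path]\label{lem:path}
If $G$ is connected, then for all vertices $u,v$, some $u$--$v$ path can be colored with depth $2$.
\end{lemma}
\begin{proof}
Choose a shortest sequence $u=z_1,\dots,z_\ell=v$ such that consecutive sets $\Gamma_i=\Gamma(z_i)$ touch. Non-consecutive sets do not touch. Thus the union $S$ of the sets $\Gamma_i$ with $i$ odd is a partial aggregation of depth $1$.

Let $i<\ell$ be even. List the clusters of the vertices of $\pi(z_i)$ in order, with repetitions. Call a position \emph{left} if its cluster touches $\Gamma_{i-1}$, and \emph{right} if it touches $\Gamma_{i+1}$. Both kinds exist. Take a shortest window of consecutive positions containing both kinds.
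No cluster in the window lies in $\Gamma_{i-1}$. Such a position would not be right, and the next position toward the right one would be left, giving a shorter window. Similarly no cluster in the window lies in $\Gamma_{i+1}$, so the window avoids $S$. Let $y_i$ be its first vertex along $\pi(z_i)$. In the residual instance, $\Gamma'(y_i)$ contains the whole window. It is therefore a connected subset of $\Gamma_i$ touching both $\Gamma_{i-1}$ and $\Gamma_{i+1}$.

If $\ell$ is even and $v\in S$, then $v\in\Gamma_{\ell-1}$ and nothing more is needed. If $\ell$ is even and $v\notin S$, put $y_\ell=v$. Either $\pi(v)$ enters $\Gamma_{\ell-1}$, or $\Gamma'(v)=\Gamma_\ell$. In both cases $\Gamma'(v)$ touches $\Gamma_{\ell-1}$.

The sets $\Gamma'(y_i)$ are pairwise disjoint. Adding them to $S$ gives a connected partial aggregation of depth $2$ containing $u$ and $v$.
\end{proof}

For $X\subseteq V(G)$, let $\cT_X$ be the graph on $X$ in which two vertices are adjacent if $G$ has a path between them with no internal vertex in $X$. The vertices of $X$ along any path of $G$ form a path in $\cT_X$.

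\begin{lemma}[A Tree of Cut Vertices]\label{lem:tree}
If $\cT_X$ is a tree, then $X$ can be colored with depth $2$.
\end{lemma}
\begin{proof}
Root $\cT_X$ at a vertex $r$, and let $x^\uparrow$ be the parent of $x$ in $\cT_X$. Call $x\in X$ a \emph{summit} if $x=r$ or $x^\uparrow\notin\pi(x)$. Go over the summits in order of non-decreasing distance from $r$ in $\cT_X$. Select a summit $s$ if $\Gamma(s)$ is disjoint from $\Gamma(s')$ for all previously selected $s'$. The union $S$ of the selected sets has depth $1$ and contains $r$.

We claim that if a summit $x$ is not in $S$, then $x^\uparrow\in S$. As $x$ was not selected, $\pi(x)$ meets $\Gamma(s)$ for some earlier selected summit $s$. Follow $\pi(x)$ until it first meets $\Gamma(s)$, and continue inside $\Gamma(s)$ to $s$. Since $s$ is not a descendant of $x$, this path visits $x^\uparrow$. But $x^\uparrow\notin\pi(x)$, so $x^\uparrow\in\Gamma(s)$.

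Let $A$ be a component of $\cT_X-S$, with top vertex $a$, and let $x\in A\setminus\{a\}$. Neither $x$ nor $x^\uparrow$ is in $S$, so $x$ is not a summit, and $\pi(x)$ visits $x^\uparrow$. The part of $\pi(x)$ between $x$ and $x^\uparrow$ has no internal vertex in $X$. It also avoids $S$. Otherwise we could walk from it, inside some selected set $\Gamma(s)$, to a first vertex $x'\in X$. Then $x,x^\uparrow,x'$ would be pairwise adjacent in the tree $\cT_X$.

It follows that in the residual instance, the forest paths of all the vertices of $A$ pass through $a$. So $\Gamma'(A)$ is defined. These sets are disjoint for different components $A$, since otherwise $G-S$, and hence $\cT_X-S$, would contain a path between two components. Adding all of them to $S$ colors $X$ with depth $2$.
\end{proof}

\subsection{Hitting the Heavy Sets}
The next lemma is one round of our induction.

\begin{lemma}\label{lem:hit}
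Consider a forest instance on a connected graph $G$ of treewidth at most $\tau$. Let some connected sets be designated \emph{heavy}, so that connected supersets of heavy sets are heavy. If no three heavy sets form a triangle, then some partial aggregation of depth $O(\log(\tau+2))$ meets every heavy set.
\end{lemma}
\begin{proof}
There are four phases. Each works separately in the components left by the previous one, and they are combined by Observation~\ref{obs:compose}.

\paragraph{First phase.}
Let $X$ be the set of vertices $x$ for which $G-x$ has at least two heavy components.

\begin{claim}\label{clm:X}
If $X\ne\emptyset$, then $\cT_X$ is a tree.
\end{claim}
\begin{proof}
It is connected because $G$ is. Suppose that $x_1,x_2,x_3$ are consecutive vertices on a cycle of $\cT_X$, and apply Fact~\ref{fact:rooted} to them.

Assume first that there is a triangle $B_1,B_2,B_3$ with $x_i\in B_i$. The two sets other than $B_i$ lie in a single component of $G-x_i$. Let $U_i$ be a heavy component of $G-x_i$ different from that one. For $j\ne i$, the connected set $U_i\cup\{x_i\}$ avoids $x_j$ and meets $B_i$, so it is disjoint from $U_j$. Hence the sets $B_i\cup U_i$ form a triangle of heavy sets, which is impossible.

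So there is a vertex $v$ such that no component of $G-v$ contains two of $x_1,x_2,x_3$. If $v$ is not one of them, then each $G-x_i$ has a heavy component avoiding $v$. This makes the component of $x_i$ in $G-v$ heavy, for each $i$. Thus $v\in X$ in any case. But deleting one vertex of $X$ leaves at least two of $x_1,x_2,x_3$ connected along the cycle in $\cT_X$, and therefore connected in $G-v$. This is a contradiction.
\end{proof}

Color $X$ using Lemma~\ref{lem:tree}. Let $K$ be a heavy component of what remains. From now on, all paths are taken in $G[K]$. We say that $R$ \emph{separates} two sets if it meets every path between them.

\begin{claim}\label{clm:between}
Among any three pairwise disjoint heavy subsets of $K$, one separates the other two.
\end{claim}
\begin{proof}
Contract the three sets in $G$, and apply Fact~\ref{fact:rooted} to the resulting vertices. There is no triangle of heavy sets, so we obtain a separating vertex $v$. If $v$ is one of the contracted vertices, we are done. Otherwise the three sets lie in different components of $G-v$, so $v\in X$. But then $K$ is a connected set that avoids $v$ and contains all three.
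\end{proof}

\paragraph{Second phase.}
Apply the first item of Fact~\ref{fact:helly} to the heavy subsets of $K$, obtaining $R_0$ and $Z\subseteq K$. Color $Z$ using Lemma~\ref{lem:few}. Let $K'\subseteq K$ be a heavy component of what remains. It avoids $Z$, and so it is disjoint from $R_0$.

For heavy $R,R'\subseteq K'$, write $R\prec R'$ if they are disjoint and $R$ separates $R_0$ from $R'$. As $K'$ is connected, $R_0$ does not separate two subsets of $K'$. So by Claim~\ref{clm:between}, \emph{any two disjoint heavy subsets of $K'$ are comparable}.

The relation is transitive. Let $R\prec R'\prec R''$. Every path from $R_0$ to $R''$ meets $R'$, and hence meets $R$. Moreover, a path from $R_0$ that stops upon reaching $R'$ meets $R$ earlier, so all of $R$ can be reached from $R_0$ while avoiding $R'$. No vertex of $R''$ can be reached in this way, so $R\cap R''=\emptyset$.

\paragraph{Third phase.}
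Let $N_1\prec\dots\prec N_t$ be a longest chain in $K'$. Take a path from $R_0$ to $K'$ whose only vertex in $K'$ is its last one, $u$. Using Lemma~\ref{lem:path} in $K'$, color a path from $u$ to a vertex of $N_t$. Let $S'\subseteq K'$ be the set colored in this phase. The two paths together form a walk $W$ from $R_0$ to $N_t$ that avoids $K'\setminus S'$. Put $s=\tau+2$.

\begin{claim}\label{clm:packing}
The set $K'\setminus S'$ does not contain $2s$ pairwise disjoint heavy sets.
\end{claim}
\begin{proof}
Suppose that it does, and order them as $M_1\prec\dots\prec M_{2s}$. Then $t\ge2s$. Let $i\le s$ and $j>t-s$. The walk $W$ meets $N_j$ and avoids $M_i$, so $M_i\not\prec N_j$. If $N_j\prec M_i$, then $N_1,\dots,N_j,M_i,\dots,M_{2s}$ is a chain of length $j+2s-i+1>t$, which is impossible. Hence $M_i$ and $N_j$ intersect.

The sets $M_i\cup N_j$, for $i\le s$ and $j>t-s$, are therefore connected and pairwise intersecting. By Fact~\ref{fact:helly}, some set of at most $\tau+1<s$ vertices meets them all. But such a set misses one of the $s$ disjoint sets $M_i$, and one of the $s$ disjoint sets $N_j$.
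\end{proof}

\paragraph{Fourth phase.}
By Claim~\ref{clm:packing} and Fact~\ref{fact:helly}, some set of at most $2s(\tau+1)$ vertices of $K'\setminus S'$ meets all the heavy subsets of $K'\setminus S'$. Color it using Lemma~\ref{lem:few}.

Every heavy set now contains a colored vertex. The first and third phases have depth $2$ each, and the other two have depth $O(\log(\tau+2))$.
\end{proof}

\subsection{Completing the Proof}
Every connected set has \emph{rank} at least $0$. A connected set has rank at least $j+1$ if it contains a triangle of sets of rank at least $j$. Rank does not decrease when passing to a connected superset. In particular, the three sets can always be enlarged to form a partition.

\begin{lemma}\label{lem:rank}
If $A$ has rank at least $2k$, then for all $a,a'\in A$, the graph $G[A]$ contains a model of $Y_k$ in which the branch set of the root contains $a$ and $a'$.
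\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$, take $A$ itself. For $k\ge1$, partition $A$ into a triangle $B_1,B_2,B_3$ of sets of rank at least $2k-1$, labeled so that $a,a'\notin B_3$. Partition $B_3$ into a triangle $D_1,D_2,D_3$ of sets of rank at least $2k-2$, labeled so that $D_3$ touches $B_1\cup B_2$.

The branch set of the root is $B_1\cup B_2\cup D_3$. By induction, $D_1$ contains a model of $Y_{k-1}$ whose root branch set contains a neighbor of $D_2$ and a neighbor of $D_3$. Likewise, $D_2$ contains such a model whose root branch set contains a neighbor of $D_1$ and a neighbor of $D_3$. We choose the neighbors in $D_1$ and $D_2$ to be the two ends of a single edge. Together these form a model of $Y_k$.
\end{proof}

Let $c=c(G)$ and $\tau=\tw(G)$. By Lemma~\ref{lem:rank}, every connected set has rank at most $2c+1$. Suppose that all the uncolored components have rank at most $j$, and call a set heavy if it has rank at least $j$. No three heavy sets in one component form a triangle, so Lemma~\ref{lem:hit} applies in each component. Afterwards all the uncolored components have rank at most $j-1$. For $j=0$ every vertex is heavy, so nothing remains uncolored.

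By Observation~\ref{obs:compose}, $2c+2$ rounds color $V$ with depth $O((c+1)\log(\tau+2))$. Observation~\ref{obs:jumps} turns this into a solution with the same asymptotic distortion. Finally, $G$ excludes the planar graph $Y_{c+1}$, which has fewer than $2^{c+2}$ vertices. By Fact~\ref{fact:grid}, $\log(\tau+2)=O(c+1)$. This proves Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $\cF$ contains all triangular cacti, then $\beta$ is unbounded on $\cF$ by Theorem~\ref{thm:cactus}. For the converse, it suffices to show that every triangular cactus $H$ is a minor of some $Y_k$. Then $H\notin\cF$ implies $c(G)<k$ for all $G\in\cF$, and Theorem~\ref{thm:main} applies.

By adding edges and vertices, we may assume that $H$ is connected and that all its blocks are triangles. Root $H$ at a vertex. Contracting levels $0,\dots,j$ of $Y_{k+j+1}$ into its root yields $2^j$ triangles sharing the root, with a copy of $Y_k$ rooted at each of their other vertices. Induction on the depth of the block tree of $H$ now gives a model of $H$ in $Y_k$, for $k$ large enough, that respects the roots.
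\end{proof}

\section{Discussion and Open Problems}
We determined the optimal distortion of cluster aggregation for general, planar, bounded treewidth, bounded pathwidth and doubling graphs, and found all the minor-closed families in which it is constant. Some questions remain.
\begin{enumerate}
\item \textbf{Dependence on the excluded cactus:} Theorem~\ref{thm:main} gives distortion $O(k^2)$ for $Y_k$-minor free graphs. As $c(G)\le\log n$, Theorem~\ref{thm:outer} shows that $\Omega(k)$ is sometimes necessary. Is $O(k)$ always sufficient? This holds when the treewidth is bounded. A general proof would imply both the $O(\log n)$ bound and the linear bound in the pathwidth.
\item \textbf{Cactus graphs:} The optimal distortion lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. Which is correct?
\item \textbf{Efficiency:} Our proof refers to the ranks of subgraphs. Is there an algorithm that achieves distortion polynomial in $c(G)$ in time polynomial in $n$?
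\item \textbf{Universal Steiner trees:} In our lower bounds the clusters and portals are chosen by an adversary, whereas the construction of \cite{BCFHHR23} chooses them itself. Our results therefore give no lower bound on universal Steiner trees. They do show that a saving in the aggregation step has to use properties of the instances that actually arise, even in planar graphs. Which properties are enough?
\end{enumerate}

\end{document}
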